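# Uniqueness of Black Holes with Bubbles from Finite Asymptotic Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two uniqueness theorems for stationary solutions of five-dimensional minimal supergravity with two rotational symmetries. The solutions may be asymptotically flat or asymptotically Kaluza-Klein, and may contain any number of bubbles and horizons, each horizon being extremal or not. The first theorem extends the characterisation by rod structure, charges and fluxes to this whole class. The second needs none of these interior data. It shows that a solution is fixed by its asymptotic expansion up to an explicit finite order, which is linear in the Euler characteristic of the exterior and in the number of horizons. Pairs of concentric black ring solutions show that linear growth is necessary.

## 1 Introduction

A five-dimensional black hole can be surrounded by 2-cycles, or bubbles, supported by magnetic flux. Minimal supergravity has supersymmetric [1, 2, 3] and non-extremal [4] black holes with non-trivial exterior topology, and the mass, electric charge and angular momenta do not determine a solution even when the horizon is a sphere. One would like to know which data do.

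For solutions with isometry group $\mathbb R\times U(1)^2$, the known answers are phrased in terms of the rod structure. Building on [5, 6, 7, 8], Armas [9] showed that a non-extremal black hole with bubbles is determined by its rod structure, its asymptotic charges and a set of magnetic fluxes. For several horizons his argument needs restrictions on the fluxes or on the horizon topologies. Alaee, Khuri and Kunduri [10] removed these restrictions, reduced the number of charges, and proved existence up to conical singularities. To our knowledge theirs is the most general uniqueness theorem for this theory.

These theorems have two limitations. First, every horizon must be non-degenerate, which excludes the examples of [1, 2, 3]. The extremal case was left open in [9]. It has been treated in vacuum for a connected horizon, using the classification of near-horizon geometries [11]. Second, the rod structure and the local charges refer to the interior of the space-time. Tanabe, Ohashi and Shiromizu [12] asked, in vacuum, whether multipole moments at infinity could replace them.

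We remove both limitations. Theorem 1 extends the uniqueness statements of [9, 10] to any mixture of degenerate and non-degenerate horizons, without using near-horizon geometries. For Theorem 2, which is our main result, set
$$\nu=\chi+2h,$$
where $\chi$ is the Euler characteristic of a slice of the exterior and $h$ is the number of horizons. We show that two asymptotically flat solutions coincide if their fields agree at large radius $R$ up to relative errors $O(R^{-\beta})$ with
$$\beta>2(\nu+\nu'+1).$$
For Kaluza-Klein asymptotics, $\beta>\nu+\nu'+1$ suffices. The two solutions are not assumed to share their topology, number of horizons, rod lengths, local charges or fluxes. We also exhibit distinct asymptotically flat solutions with $\beta=\nu+\nu'-3$ and arbitrarily large $\nu$.

We use two known ideas. One is Weinstein's maximum principle for the distance between harmonic maps [13], which also underlies [10]. The other is to integrate the linear system of the sigma model along the boundary of the orbit space [14, 15]. This gives rational axis data in four-dimensional electrovacuum [16] and, for non-degenerate horizons, in five-dimensional vacuum gravity [17]. The latter work, by Lucietti and Tomlinson, is the closest precedent for Theorem 2. More recently, vacuum monodromy matrices have been built from rod data under hypotheses on the transport across rod endpoints [18], monodromy matrices have been computed for explicit extremal solutions [19], and toric gravitational instantons have been shown to be solitons [20].

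Our additional ingredients are the following. We show that the linear system of minimal supergravity is a smooth flat connection on the space-time itself, including its axes and future horizons. We then recover the boundary conditions on every rod from a finite part of its holonomy at infinity.

Sec. 2 opens with the sigma model. Secs. 2.1 and 2.2 describe the class of space-times and their boundary behaviour. The theorems are proved in Secs. 2.3 and 2.4, the examples are given in Sec. 2.5, and Sec. 3 collects open problems.

## 2 Uniqueness theorems for black holes with arbitrary horizons

We consider solutions of the theory
$$S=\frac1{16\pi}\left(\int d^5x\sqrt{-g}\,\Big(R-\frac14F^2\Big)-\frac1{3\sqrt3}\int F\wedge F\wedge A\right)$$
that are invariant under commuting Killing fields $k=\partial_t$ and $m_a=\partial_{\phi^a}$, $a=1,2$, where each $\phi^a$ has period $2\pi$. We first recall the reduction to a sigma model [21, 5, 10].

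Write $x^A=(t,\phi^1,\phi^2)$. Away from axes and horizons,
$$g=-\alpha^2dt^2+\lambda_{ab}(d\phi^a+V^adt)(d\phi^b+V^bdt)+g_2,\qquad F=\beta_A\wedge dx^A,\tag{2.1}$$
where $g_2$ is a metric and the $\beta_A$ are 1-forms on the orbit space. We denote the Hodge duals of $g$ and $g_2$ by $\star$ and $*$. Put $f=\det\lambda$ and $\rho^2=\alpha^2f$. The function $\rho$ is harmonic on the orbit space, and $dz=*d\rho$ defines its conjugate.

The potentials $\psi_a,\mu,\omega_a$ are defined by
$$
\begin{aligned}
d\psi_a&=-\tfrac1{\sqrt3}\,\iota_{m_a}F,\\
\Upsilon&:=\tfrac1{\sqrt3}\star(m_1\wedge m_2\wedge F)=d\mu+\psi\times d\psi,\\
\Theta_a&:=\star(m_1\wedge m_2\wedge dm_a)=d\omega_a-\psi_a(3d\mu+\psi\times d\psi).
\end{aligned}\tag{2.2}
$$
Here $\psi\times\psi'=\psi^T\epsilon\psi'$, with $\epsilon$ antisymmetric and $\epsilon_{12}=1$. Regard $(\rho,z)$ as cylindrical coordinates on $\mathbb R^3$. The field equations state that $(\lambda,\psi,\mu,\omega)$ is an axisymmetric harmonic map into $G_{2(2)}/SO(4)$, with target metric
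$$\frac14\operatorname{tr}(\lambda^{-1}d\lambda)^2+\frac{df^2}{4f^2}+\frac32d\psi^T\lambda^{-1}d\psi+\frac{3\Upsilon^2}{2f}+\frac{\Theta^T\lambda^{-1}\Theta}{2f}.\tag{2.3}$$
The remaining components of $g$ and $F$ follow by quadratures.

We use the following $7\times7$ matrices, with blocks of sizes $1,2,1,2,1$:
$$X(\psi,\mu,\omega)=\begin{pmatrix}0&-\psi^T\epsilon&\sqrt2\mu&\omega^T&0\\0&0&\sqrt2\psi&\mu\epsilon&-\omega\\0&0&0&-\sqrt2\psi^T&-\sqrt2\mu\\0&0&0&0&-\epsilon\psi\\0&0&0&0&0\end{pmatrix},$$
$$\ell(b)=\operatorname{diag}\big(\det b,\ b,\ 1,\ b^{-T},\ 1/\det b\big),\qquad b\in GL(2,\mathbb R).$$
Matrix multiplication gives
$$
\begin{aligned}
[X(\psi,\mu,\omega),X(\psi',\mu',\omega')]&=X\big(0,\,-2\psi\times\psi',\,3(\mu'\psi-\mu\psi')\big),\\
\ell(b)X(\psi,\mu,\omega)\ell(b)^{-1}&=X\big(b\psi,\,(\det b)\mu,\,(\det b)\,b\omega\big).
\end{aligned}\tag{2.4}
$$
The matrices $X$, their transposes and the generators of $\ell$ span $\mathfrak g_{2(2)}$. Define
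$$n=\exp X\big(\psi,\mu,\omega-\tfrac32\mu\psi\big),\qquad \Phi=n\,\ell(\lambda)\,n^T .$$
By (2.4), $n^{-1}dn=X(d\psi,\Upsilon,\Theta)$. Changing the integration constants in (2.2) therefore multiplies $n$ on the left by a constant.

It also follows that (2.3) equals $\frac18\operatorname{tr}(\Phi^{-1}d\Phi)^2$. Thus $\Phi$ realises the target as a totally geodesic subspace of $SL(7,\mathbb R)/SO(7)$, and the field equations read
$$d\mathcal K=0,\qquad \mathcal K=\rho*\mathcal J,\qquad \mathcal J=d\Phi\,\Phi^{-1}.\tag{2.5}$$
Explicitly,
$$n^{-1}\mathcal Jn=X(d\psi,\Upsilon,\Theta)+d\ell(\lambda)\,\ell(\lambda)^{-1}+X\big(\lambda^{-1}d\psi,\,f^{-1}\Upsilon,\,f^{-1}\lambda^{-1}\Theta\big)^T.\tag{2.6}$$

### 2.1 Domain structure of the space-times

We call a solution *regular* if it has the three properties below. They describe the usual setting of the uniqueness theorems (see [22, 23] for the underlying structure theory), except that nothing is assumed about surface gravities.

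**(R1)** The domain of outer communication, together with the future event horizon, is a manifold with boundary $M=\mathbb R\times\Sigma$ on which $g$ and $F$ are smooth. The field $k$ translates the first factor. The manifold $\Sigma$ is the union of a compact set and one end, and $U(1)^2$ acts on it with space-like orbits. The orbit space $\Sigma/U(1)^2$ is homeomorphic to a closed half-plane. Over its interior the action is free and (2.1) holds.

**(R2)** The three Killing fields span a time-like subspace at every point of the domain of outer communication. Each horizon component is a null hypersurface with normal $k+\Omega^am_a$.

**(R3)** The end has an oriented chart adapted to $k,m_a$ in which one of the following holds.

- *Flat case:* $g-g_0=O(R^{-2})$ and $F=O(R^{-3})$, where
$$g_0=-dt^2+dR^2+R^2\big(d\theta^2+\sin^2\theta\,(d\phi^1)^2+\cos^2\theta\,(d\phi^2)^2\big).$$
We set $\sigma=R^2/2$.
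- *Kaluza-Klein case:* $g-g_0=O(R^{-1})$ and $F=O(R^{-2})$, where
$$g_0=-dt^2+dR^2+R^2\big(d\theta^2+\sin^2\theta\,(d\phi^1)^2\big)+L^2\big(d\phi^2+\tfrac N2(\cos\theta-1)d\phi^1\big)^2$$
with $L>0$ and $N\in\mathbb Z$. We set $\sigma=LR$.

We call $g_0$ the asymptotic model. Tensors are measured in an orthonormal frame of $g_0$ containing $\partial_t$. In fall-off conditions on $g$ and $F$, each derivative is understood to gain a factor $R^{-1}$.

The orbit space is bounded by the following pieces.

- **(i)** Axis rods $I_0,\dots,I_p$, with $p\ge1$. On $I_j$ a primitive integer combination $v_j^am_a$ vanishes. The rods $I_0$ and $I_p$ are semi-infinite, with $v_p=(1,0)$. We have $v_0=(0,1)$ in the flat case and $v_0=(1,N)$ in the Kaluza-Klein case.
- **(ii)** Corners, where consecutive axis rods meet and $\det(v_j,v_{j+1})=\pm1$.
- **(iii)** Horizon segments, which join the consecutive axis rods that do not meet at a corner.
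- **(iv)** Infinity.

The corners are the fixed points of the torus, so their number is the Euler characteristic $\chi$ of $\Sigma$. With $h\geq0$ horizons we have $p=\chi+h$, and we set $\nu=\chi+2h$.

We check below that $(\rho,z)$ are global coordinates. Then $I_j=(z_j^-,z_j^+)$ with $z_j^+\le z_{j+1}^-$, and equality holds at corners and at degenerate horizons. The *rod structure* consists of these intervals up to a common translation, the vectors $v_j$, and the type (ii) or (iii) of each junction.

Two solutions are *equivalent* if there is an isometry of their domains of outer communication that preserves $F$, $k$ and $m_a$.

### 2.2 Boundary behaviour of the sigma model

Weyl coordinates are singular at corners and horizons, and they collapse a degenerate horizon to a point. We therefore work on $M$ whenever possible.

**Lemma 1:** *The functions $V^a$, $\alpha^2$, $z$, $n$ and the 1-forms $\mathcal K$, $\rho^2\mathcal J$ extend smoothly to all of $M$.*

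*Proof.* The closed 1-forms defining the potentials are smooth and annihilate the Killing fields. Since the orbit space is simply connected, $n$ is globally defined and smooth.

The functions $V^a$ solve $\lambda_{ab}V^b=g(k,m_a)$. The matrix $\lambda$ is invertible off the axes, also on horizons. Near an axis, choose the basis of the torus so that $m_1$ rotates a plane with Cartesian coordinates $y$. The inner products of $m_1$ with the Killing fields are invariant and vanish at $y=0$. Hence they are $|y|^2$ times smooth functions, and $\lambda_{11}/|y|^2>0$. Dividing the first equation by $|y|^2$ gives a smooth system whose matrix at $y=0$ is triangular with positive diagonal. At a corner we divide both equations in this way. Thus $V^a$ is smooth, and so is $\alpha^2=\lambda_{ab}V^aV^b-g(k,k)$.

For a smooth invariant 1-form $\eta$ that annihilates the Killing fields,
$$\rho*\eta=\pm\star(k\wedge m_1\wedge m_2\wedge\eta)\tag{2.7}$$
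is smooth. This covers the contribution to $\mathcal K$ of the first term in (2.6).

Let $G_{AB}$ be the Gram matrix of the Killing fields. Each of the 2-forms $\mathcal B=F,\,dk,\,dm_c$ can be written as $\beta_A\wedge dx^A$, with $\beta_A=-\iota_A\mathcal B$ smooth. From (2.1),
$$\rho\,G^{AB}*\beta_B=\pm\tfrac12\epsilon^{ABC}\iota_B\iota_C\star\mathcal B,\tag{2.8}$$
where $\epsilon^{ABC}$ is the permutation symbol, and
$$G^{tB}\beta_B=-\alpha^{-2}(\beta_t-V^b\beta_b),\qquad \lambda^{ab}\beta_b=G^{aB}\beta_B+V^aG^{tB}\beta_B .$$
The right-hand side of (2.8) is smooth, so $\rho\lambda^{ab}*\beta_b$ is smooth. Taking $\mathcal B=F$ and $\mathcal B=dm_c$ shows that $\rho\lambda^{-1}*d\psi$ and $\rho\lambda^{-1}*d\lambda$ are smooth.

The $t$ component of (2.8) gives
$$\rho f^{-1}*\Upsilon=\pm\tfrac1{\sqrt3}\big(\iota_kF-V^b\iota_{m_b}F\big),\qquad \rho f^{-1}\lambda^{ab}*\Theta_b=\pm dV^a .$$
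This accounts for all terms of (2.6), so $\mathcal K$ is smooth. By (2.7), so is $\rho^2\mathcal J=-\rho*\mathcal K$. Finally, $2dz=\rho\,G^{AB}*dG_{AB}$ is smooth by (2.8). ∎

**Infinity (iv):** For large $s$, put $\tau=\sqrt s$ in the flat case and $\tau=s$ in the Kaluza-Klein case. Consider the rescaled solution $\hat g=g/\tau^2$, $\hat F=F/\tau$, with $\hat k=\tau k$. In the Kaluza-Klein case we also replace $m_2$ by $\hat m_2=sm_2$. Then
$$(\hat\rho,\hat z)=\frac{(\rho,z)}s,\qquad \hat n=s^{-W}ns^{W},\qquad \hat\Phi=s^{-W}\Phi s^{-W},\qquad \hat{\mathcal K}=s^{-1}s^{-W}\mathcal Ks^W .$$
In the flat case $W=\frac12\operatorname{diag}(2,1,1,0,-1,-1,-2)$. In the Kaluza-Klein case $W=H$, where
$$H=\operatorname{diag}(1,1,0,0,-1,0,-1).$$
We say that a quantity has weight $e$ if the rescaling divides it by $s^e$. The weights of $(\psi_1,\psi_2,\mu,\omega_1,\omega_2)$ are $(\frac12,\frac12,1,\frac32,\frac32)$ in the flat case and $(1,0,1,2,1)$ in the Kaluza-Klein case.

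On the shell $s/4\le\sigma\le4s$, use local Cartesian coordinates divided by $\tau$. By (R3), $\hat g$, $\hat F$ and the rescaled Killing fields converge there, with all derivatives and at rate $1/s$, to those of flat space with $F=0$. Integrating (2.2) outwards, we find that a potential of weight $e>0$ is $O(\sigma^{e-1/4})$. Likewise $z$ differs from its flat value, $\sigma\cos2\theta$ or $\sigma\cos\theta$, by $O(\sigma^{3/4})$. We orient the orbit space so that $z\to+\infty$ along $I_p$.

Along $I_p$ the potential $\psi_1$ is constant, $d\psi_2=O(R^{-2})$ and $\Upsilon=\Theta_a=0$. Hence $n$ has a limit there, and we always normalise
$$n\to1\quad\text{at the far end of }I_p.\tag{2.9}$$
Since $d\psi_2=O(R^{-2})$ throughout the end, $\psi_2=O(R^{-1})$ in every direction. In the flat case the same holds for $\psi_1$.

The formulae in the proof of Lemma 1 involve only algebraic operations, derivatives and division by $|y|^2$. The last operation is continuous with a loss of two derivatives. We conclude that
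$$\hat z,\ \hat\rho^2,\ \hat\lambda,\ \hat\alpha^2,\ \hat n,\ \hat{\mathcal K},\ \hat\rho^2\hat{\mathcal J}\quad\text{equal their flat values up to }O(s^{-1/4}),\tag{2.10}$$
uniformly on the shell, axes included.

This also shows that the Weyl coordinates are global. The map $z+i\rho$ is holomorphic on the interior of the orbit space, for a suitable orientation, and it is continuous and real on the boundary. By (2.10) it is a proper map of degree one onto the upper half-plane. It is therefore a conformal bijection, and its boundary values are monotone.

**Axis rods (i):** Assign to the $(i,j)$ entry of a matrix the *degree* $H_i-H_j$. In $X(\psi,\mu,\omega)$, the component $\psi_2$ has degree $0$, the components $\psi_1,\mu,\omega_2$ have degree $1$, and $\omega_1$ has degree $2$.

On $I_j$ we have $v_j\cdot d\psi=0$ and $\Upsilon=\Theta_a=0$. Hence $n$ stays in a fixed coset
$$\mathcal C_j=\{\,n_j\exp X(\xi,0,0)\ :\ v_j\cdot\xi=0\,\}.$$
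Choose any $n_j\in\mathcal C_j$ and any $b_j\in SL(2,\mathbb Z)$ with first row $v_j$, and put $c_j=n_j\ell(b_j)^{-1}$.

**Lemma 2:** *Near an interior point of $I_j$,*
$$\Phi=c_j\,\rho^HB\rho^H\,c_j^T\quad\text{with }B\text{ and }B^{-1}\text{ bounded}.\tag{2.11}$$
*The form $\rho^2\mathcal J$ vanishes on the axis. The pull-back of $\mathcal K$ to the axis is*
$$\mathcal K=c_j\,(2H\,dz+\kappa_1+\kappa_2)\,c_j^{-1},\tag{2.12}$$
*where $\kappa_d$ has degree $-d$ and is smooth up to the finite ends of the rod.*

*Proof.* By (2.4), replacing $\Phi$ by $c_j^{-1}\Phi c_j^{-T}$ is a change of torus basis and of integration constants. We may thus take $c_j=1$ and $v_j=(1,0)$, with $\psi_1=\mu=\omega_a=0$ on the rod.

By (R2), $\alpha>0$ on the rod, so $\rho^2/|y|^2$ is smooth and positive. Invariance then gives $\psi_1,\mu,\omega_a=O(\rho^2)$. It also gives $\lambda_{11}=\rho^2e_1$ and $\lambda_{12}=\rho^2e_2$ with $e_a$ smooth, where $e_1$ and $\lambda_{22}$ are positive. Hence $\rho^{-H}n\rho^H$ and $\rho^{-H}\ell(\lambda)\rho^{-H}$ are bounded. Both have determinant one, which proves (2.11).

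The form $\rho^2\mathcal J=-\rho*\mathcal K$ vanishes on the axis by (2.7). Since $|dz|=|d\rho|$ has a non-zero limit there, $z$ is a coordinate along the rod. The vector field $\rho\partial_\rho=\nabla(\rho^2)/(2|dz|^2)$ is smooth and vanishes on the axis. We now evaluate $\mathcal K(\partial_z)=\rho\mathcal J_\rho$ from (2.6) as $\rho\to0$.

- The first term tends to zero.
- We have $\rho\,\partial_\rho\lambda\,\lambda^{-1}\to\begin{pmatrix}2&0\\2e_2/e_1&0\end{pmatrix}$, so the second term tends to $2H$ plus a matrix of degree $-1$.
- The third term has negative degree, apart from the component $\lambda^{2b}\rho\,\partial_\rho\psi_b$. This tends to zero because $\lambda^{2b}$ is bounded.

On the rod $n$ has degree zero, so (2.12) follows. Smoothness up to the ends comes from Lemma 1. ∎

**Corners (ii):** The value $n_*$ of $n$ at a corner lies in both adjacent cosets. By (2.4), $c_j=n_*\ell(b_j)^{-1}d_j$, where $d_j$ has degree zero, and similarly for $c_{j+1}$. Hence
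$$c_{j+1}^{-1}c_j=d_{j+1}^{-1}\,\ell(b_{j+1}b_j^{-1})\,d_j\quad\text{has entries of degree }0,\pm1\text{ only}.\tag{2.13}$$

**Horizons (iii):** Away from the axes, $\Phi$ is smooth on the horizon. If the horizon covers an interval of the $z$-axis, (2.11) therefore holds at interior points of that interval, with $(c_j,H)$ replaced by $(1,0)$.

On any horizon $\rho=0$, so $\rho^2\mathcal J=0$. The gradient of an invariant function is orthogonal to the null normal $k+\Omega^am_a$, and is thus tangent to the horizon. By (2.7), each entry of $\mathcal K$, evaluated on a tangent vector, is the volume spanned by five vectors tangent to a hypersurface. Hence
$$\mathcal K\text{ and }\rho^2\mathcal J\text{ pull back to zero on every horizon.}\tag{2.14}$$

The next lemma replaces the Mazur identity. It allows finitely many exceptional points, so it needs no information at corners or degenerate horizons.

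**Lemma 3:** *Consider two regular solutions with the same asymptotic model, and let $u(\rho,z)$ be the target space distance between $\Phi(\rho,z)$ and $\Phi'(\rho,z)$. If $u$ is bounded near $(0,z)$ for all but finitely many $z$, the solutions are equivalent.*

*Proof.* The target is simply connected and non-positively curved, so $u$ is subharmonic on $\mathbb R^3$ away from the axis [13]. A line has zero capacity. Thus $u$ extends subharmonically to the complement of the finitely many exceptional points $x_i$.

On compact subsets of $\Sigma$ the quantities $\lambda$, $n$ and $\alpha^2$ are bounded, and $1/f=\alpha^2/\rho^2$. Hence $\|\Phi^{\pm1}\|\le C\rho^{-2}$, and $u\le C(1+|\log\rho|)$ on bounded subsets of $\mathbb R^3$. For $x$ near $x_i$, the sub-mean value inequality on the ball of radius $|x-x_i|/2$ about $x$ gives
$$u(x)\le C\big(1+\big|\log|x-x_i|\big|\big).$$

Next consider $u(sx)$ for $\frac12\le|x|\le2$. It is the distance between $\hat\Phi(x)$ and $\hat\Phi'(x)$. By (2.10) it tends to zero off the axis as $s\to\infty$, and it is bounded by $C(1+|\log\rho(x)|)$ uniformly in $s$. It therefore tends to zero in $L^1$. The sub-mean value inequality then shows that $u\to0$ uniformly at infinity.

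For $\varepsilon>0$, the subharmonic function $u-\varepsilon\sum_i|x-x_i|^{-1}$ tends to $-\infty$ at each $x_i$ and to zero at infinity. It is thus non-positive. Letting $\varepsilon\to0$ gives $\Phi=\Phi'$.

The constants in the remaining quadratures are fixed by (R3), so $g$ and $F$ agree in the coordinates $(t,\phi^a,\rho,z)$. The horizons occupy the closure of the set of points $(0,z)$ at which $f$ does not tend to zero, so the axes of the two solutions correspond. The isometry between the Riemannian slices of constant $t$ extends over the axes by continuity, and the extension is smooth by the Myers–Steenrod theorem. ∎

### 2.3 Boundary value problem for extremal and non-extremal horizons

With the normalisation (2.9), define the *fluxes*
$$q_j=v_j\cdot\psi\big|_{I_j}.$$
Take a curve from $I_j$ to the far end of $I_p$ and rotate it with $v_j^am_a$. Up to orientation, the flux of $F$ through the resulting surface is $2\pi\sqrt3\,q_j$. Up to normalisation these are the dipole charges of [24, 3]. We always have $q_p=0$, and in the flat case also $q_0=0$.

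The potentials $\mu$ and $\omega$ vary along the rods. As observed in [10], one should use non-linear combinations of them instead. Put $\psi^{(j)}=q_jv_j/(v_j\cdot v_j)$ and
$$\mu^{(j)}=\mu+\psi^{(j)}\times\psi,\qquad \omega^{(j)}=\omega+\big(\psi+\psi^{(j)}\big)\big(\psi^{(j)}\times\psi\big).\tag{2.15}$$
Along $\mathcal C_j$ we have $\psi\times d\psi=\psi^{(j)}\times d\psi$. By (2.2), $d\mu=-\psi^{(j)}\times d\psi$ and $d\omega=-2\psi\,(\psi^{(j)}\times d\psi)$ there. Hence both expressions in (2.15) are constant on $\mathcal C_j$.

If the $i$-th horizon lies between $I_j$ and $I_{j+1}$, we define its *charges* by
$$Q^i=\frac{\sqrt3\pi}4\big(\mu^{(j+1)}-\mu^{(j)}\big),\qquad J^i_a=\frac\pi4\big(\omega_a^{(j+1)}-\omega_a^{(j)}\big).\tag{2.16}$$
These are the horizon integrals for electric charge and angular momentum used in [7, 9], corrected by terms at the two poles. The corrections vanish when $q_j=q_{j+1}=0$. The definition makes no reference to the surface gravity.

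**Theorem 1:** *Two regular solutions of five-dimensional minimal supergravity with the same asymptotic model are equivalent if they have the same rod structure, fluxes $q_j$ and charges $Q^i$, $J^i_a$. Any of the horizons may be degenerate.*

*Proof.* Align the two rod structures by a translation of $z$. By (2.9), $\mu^{(p)}=0$ and $\omega^{(p)}=0$ for both solutions. Suppose that the constants (2.15) agree on $I_{j+1}$.

If a horizon separates $I_j$ from $I_{j+1}$, they agree on $I_j$ by (2.16). If the rods meet at a corner, the equations $v_j\cdot\psi=q_j$ and $v_{j+1}\cdot\psi=q_{j+1}$ determine $\psi$ there. The constants on $I_{j+1}$ then determine $\mu$ and $\omega$ at the corner, and these determine the constants on $I_j$. By induction, the constants agree on every rod.

The element with potentials $(\psi^{(j)},\mu^{(j)},\omega^{(j)})$ belongs to $\mathcal C_j$, so we may use the same $c_j$ for both solutions. By (2.11), $u$ is bounded near every interior point of an axis rod or horizon interval. Only the finitely many points $z_j^\pm$ remain, and Lemma 3 applies. ∎

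In the flat case the theorem uses $3h+p-1$ numbers besides the rod structure, as in the non-degenerate case [10]. The mass is not among them. For example, an extremal black hole with no finite rods is determined by $Q$, $J_1$ and $J_2$ alone. Also, any regular solution with the data of one of the supersymmetric solutions of [1, 2] is that solution, so supersymmetry follows from the data.

### 2.4 Uniqueness from asymptotic data

We now drop all assumptions relating the interiors of the two solutions.

**Theorem 2:** *Let $(g,F)$ and $(g',F')$ be regular solutions of five-dimensional minimal supergravity with the same asymptotic model, and let $\nu=\chi+2h$ and $\nu'=\chi'+2h'$. Suppose that the charts in (R3) can be chosen so that*
$$g'-g=O(\sigma^{-\gamma}),\qquad F'-F=O(\sigma^{-\gamma}R^{-1}),\qquad \gamma>\nu+\nu'+1.\tag{2.17}$$
*Then the solutions are equivalent.*

Recall that $\sigma=R^2/2$ in the flat case and $\sigma=LR$ in the Kaluza-Klein case. To prove the theorem we attach a rational matrix $C(w)$ to each solution, show that (2.17) forces $C=C'$, and deduce the hypothesis of Lemma 3.

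**The flat connection:** For real $w$, put $S=\sqrt{(w-z)^2+\rho^2}$ and $\cos\vartheta=(w-z)/S$. The linear system of the sigma model [25, 26, 27] can be written as $dY=\mathcal AY$, with
$$\mathcal A=\frac12\Big[(1-\cos\vartheta)\,\mathcal J-\frac{\mathcal K}S\Big]=\frac12\Big[\frac{\rho^2\mathcal J}{S(S+w-z)}-\frac{\mathcal K}S\Big].\tag{2.18}$$
To check flatness, note that $\mathcal A\wedge\mathcal A=\frac12(1-\cos\vartheta)\mathcal J\wedge\mathcal J$. The identities $d\mathcal J=\mathcal J\wedge\mathcal J$, $d\mathcal K=0$ and $d\cos\vartheta=\rho*d(1/S)$ give the same value for $d\mathcal A$.

By Lemma 1, the last expression in (2.18) is smooth on the part of $M$ where $z<w$. It annihilates the Killing fields, so its local solutions are constant on orbits. Parallel transport therefore depends only on the homotopy class of a path in that part of the orbit space. This includes paths along the boundary.

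**Transport along the boundary:** Let $\mathcal U$ be the group of matrices $1+Z_1+Z_2+w\tilde Z_2$, where $Z_1$ has degree $-1$, both $Z_2$ and $\tilde Z_2$ have degree $-2$, and all three are independent of $w$. On $I_j$ write
$$Y=c_j\,(w-z)^HZ .$$
By Lemma 2, the linear system becomes
$$dZ=-\tfrac12\big(\kappa_1+(w-z)\kappa_2\big)Z.\tag{2.19}$$
There are no entries of degree below $-2$. Hence (2.19) is solved by two successive quadratures, and its propagator lies in $\mathcal U$, up to and including the finite ends of the rod.

By (2.14), $Y$ is constant along every horizon. On passing from $I_j$ to $I_{j+1}$, the matrix $Z$ is therefore multiplied on the left by
$$(w-z_{j+1}^-)^{-H}\,c_{j+1}^{-1}c_j\,(w-z_j^+)^H.\tag{2.20}$$
The eigenvalues of $H$ are $0$ and $\pm1$. So (2.20) and its inverse become polynomial after multiplication by $(w-z_j^+)(w-z_{j+1}^-)$. At a corner, the single factor $w-z_j^+$ suffices by (2.13). Let $\Delta(w)$ be the product of these factors over all junctions. Its degree is $\chi+2h=\nu$.

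Choose $\mathcal U$-valued solutions $Z_-$ on $I_0$ and $Z_+$ on $I_p$, and let $Y_-$ and $Y_+$ be the corresponding solutions of the linear system. Continuing $Y_-$ along the boundary to $I_p$ gives $Y_+C(w)$. Here $C$ is a product of elements of $\mathcal U$ and factors (2.20). Thus
$$\Delta\,C\ \text{ and }\ \Delta\,C^{-1}\ \text{ are polynomial in }w.\tag{2.21}$$

**Comparison in the asymptotic region:** Identify the two ends using the given charts. By (2.17), the rescaled metrics and Maxwell fields differ by $O(s^{-\gamma})$ on the shell, with all derivatives.

All potentials have weight at most $2$, and $\gamma>2$. We may therefore integrate the differences of (2.2) from infinity, first for $\psi$, then for $\mu$, then for $\omega$. The integration constants vanish by (2.9), so potentials of weight $e$ differ by $O(\sigma^{e-\gamma})$. Similarly, we can choose the origin of $z'$ so that $z'-z=O(\sigma^{1-\gamma})$. The argument for (2.10) now shows that all the quantities listed there differ by $O(s^{-\gamma})$ between the two solutions.

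Take $c_p=c_p'=1$. Along $I_0$ the potentials $\psi_a$ have limits, so $n$ has a limit $n_0\in\mathcal C_0$. This limit is the same for both solutions. We take $c_0=c_0'=n_0\ell(b_0)^{-1}$, where $b_0=\epsilon$ in the flat case and $b_0=\begin{pmatrix}1&N\\0&1\end{pmatrix}$ in the Kaluza-Klein case. Then $\hat c_0=s^{-W}c_0s^W$ equals $\ell(\epsilon)^{-1}$ or $1$, respectively, up to $O(s^{-1/4})$.

In flat space these limiting choices give $\kappa_1=\kappa_2=0$. By (2.10), on both semi-infinite rods,
$$(\kappa_d)_{ij}=O(\sigma^{1+W_i-W_j-1/4})\frac{d\sigma}\sigma,\qquad (\kappa_d'-\kappa_d)_{ij}=O(\sigma^{1+W_i-W_j-\gamma})\frac{d\sigma}\sigma.\tag{2.22}$$

We now choose $Z_\pm$ and $Z'_\pm$. Put $E=H-W$, whose eigenvalues lie in $\{0,\pm\frac12\}$. Give the coefficient of $w^l$ in the $(i,j)$ entry of a matrix the weight $e=E_j-E_i-l$. These weights lie in $\frac12\mathbb Z$, are at most $1$, and add under matrix multiplication.

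By (2.22), each coefficient of weight $e$ in $\kappa_1+(w-z)\kappa_2$ is $O(\sigma^{e-1/4})\,d\sigma/\sigma$. In the quadratures for $Z_\pm$, integrate from infinity if $e\le0$ and from a fixed point if $e>0$. Each coefficient of $Z_\pm-1$ is then $O(\sigma^{e-1/4})$.

Define $Z_\pm'$ by integrating the equations for $Z'_\pm-Z_\pm$ from infinity, which is possible since $\gamma>1$. The coefficients of this difference are $O(\sigma^{e-\gamma})$. Consequently, at $\sigma=s$ and $w=2s$, the matrices
$$\hat Y_\pm=s^{-W}Y_\pm s^{-E}=\hat c\,(2-\hat z)^H\,s^EZ_\pm s^{-E}$$
and their inverses are bounded, and $\hat Y'_\pm-\hat Y_\pm=O(s^{-\gamma})$. Here $\hat c$ stands for $\hat c_p=1$ or $\hat c_0$.

Let $T_s$ be the transport from $I_0$ to $I_p$ along the arc $\sigma=s$, with $w=2s$. For large $s$ we have $z<w$ throughout the region enclosed by the arc. Flatness then gives
$$T_sY_-=Y_+C(2s).$$
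The matrix $\hat T=s^{-W}T_ss^W$ is the transport for the rescaled connection, with $\hat w=2$, along a path of bounded length. That connection is bounded by (2.10), and it differs by $O(s^{-\gamma})$ between the two solutions. By Grönwall's inequality, $\hat T^{\pm1}$ is bounded and $\hat T'-\hat T=O(s^{-\gamma})$.

The same two estimates therefore hold for
$$s^EC(2s)s^{-E}=\hat Y_+^{-1}\hat T\hat Y_- .$$
Undoing the conjugation by $s^E$ costs at most one power of $s$. Hence
$$C'(w)C(w)^{-1}-1=O(w^{1-\gamma})\qquad\text{as }w\to+\infty .$$
By (2.21), $\Delta\Delta'\,(C'C^{-1}-1)$ is a polynomial matrix. It is $O(w^{\nu+\nu'+1-\gamma})$, so it tends to zero and must vanish. We have shown that
$$C'(w)=C(w).\tag{2.23}$$

**Recovering the boundary conditions:** Fix a real number $z_*$ that is not an endpoint of a rod of either solution. Let $(c,H_*)$ be $(c_j,H)$ if $z_*\in I_j$, and $(1,0)$ if $z_*$ lies in a horizon interval. Define $(c',H_*')$ in the same way for the second solution.

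Let $Y$ be the continuation of $Y_-$ along the boundary to $z=z_*$, regarded as a rational function of $w$. It is also the continuation of $Y_+C$ from the right. So
$$Y=c\,(w-z_*)^{H_*}P_-(w)=c\,(w-z_*)^{H_*}P_+(w)\,C(w),$$
where, by (2.19) and (2.20), the finite poles of $P_-^{\pm1}$ are real and smaller than $z_*$, and those of $P_+^{\pm1}$ are real and larger than $z_*$. By (2.23),
$$P:=P'_-P_-^{-1}=P'_+P_+^{-1}.$$
The two expressions have no finite pole in common, so $P$ is a polynomial.

Next we show that $Y'Y^{-1}\to1$ as $w\to\infty$. Every matrix of the form
$$c_j\,(w-z_2)^HZ\,(w-z_1)^{-H}c_j^{-1},\qquad Z\in\mathcal U,$$
tends to $1$, because the entries of degree $-1$ and $-2$ contribute $O(1/w)$. The transport along any bounded piece of an axis rod has this form. So does $Y'_-Y_-^{-1}$, evaluated at a common value of the Weyl coordinate in $I_0\cap I_0'$, because $c_0=c_0'$. The matrix $Y'Y^{-1}$ is a product of such factors, which proves the claim.

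It follows that
$$(w-z_*)^{H'_*}\,P(w)\,(w-z_*)^{-H_*}\longrightarrow c'^{-1}c\qquad\text{as }w\to\infty .$$
If $(H'_*)_i>(H_*)_j$, the $(i,j)$ entry on the left is a polynomial times a positive power of $w-z_*$. It can have a finite limit only if it vanishes. Thus $(c'^{-1}c)_{ij}=0$ for all such $i,j$, which means that
$$\rho^{-H'_*}\,c'^{-1}c\,\rho^{H_*}$$
is bounded as $\rho\to0$. Its determinant is one, so its inverse is bounded too. By (2.11), the distance between $\Phi$ and $\Phi'$ is bounded near $(0,z_*)$.

This holds for all but finitely many $z_*$, and Lemma 3 completes the proof of Theorem 2. ∎

### 2.5 Black rings with the same low multipoles

The order in Theorem 2 cannot be chosen independently of the topology.

**Proposition:** *For every integer $m\ge1$ there are two inequivalent, regular, asymptotically flat solutions with $\nu=\nu'=2m+1$ that satisfy the fall-off conditions in (2.17) with $\gamma=\frac12(\nu+\nu'-3)$.*

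*Proof.* We use the supersymmetric concentric rings of Gauntlett and Gutowski [28], in the conventions of [2, 3]. The fields are
$$g=-\mathsf f^2(dt+\varpi)^2+\mathsf f^{-1}\big(\mathsf H^{-1}\mathsf e^2+\mathsf H\,d\mathbf x^2\big),\qquad F\propto d\big[\mathsf f(dt+\varpi)-\mathsf K\mathsf H^{-1}\mathsf e\big]+\star_3d\mathsf K .$$
Here $(r,\theta,\phi)$ are polar coordinates for $\mathbf x\in\mathbb R^3$, with $r=R^2/4$, and $\mathsf e=d\psi+\cos\theta\,d\phi$, where $\psi$ now denotes the Hopf angle. Furthermore,
$$\mathsf f^{-1}=\frac{\mathsf K^2}{\mathsf H}+\mathsf L,\qquad \varpi=\Big(\frac{\mathsf K^3}{\mathsf H^2}+\frac{3\mathsf K\mathsf L}{2\mathsf H}+\mathsf M\Big)\mathsf e+\varpi_3 .$$

Choose $k_i>0$ and distinct $a_i>0$ for $i=1,\dots,m$, and $\Lambda>0$. With $r_i^2=r^2+a_i^2-2a_ir\cos\theta$, take
$$\mathsf H=\frac1r,\qquad \mathsf K=\sum_i\frac{k_i}{r_i},\qquad \mathsf L=1+\Lambda\mathsf K,\qquad \mathsf M=\frac32\sum_ik_i\Big(\frac{a_i}{r_i}-1\Big),$$
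$$\varpi_3=\frac32(1-\cos\theta)\sum_ik_i\Big(\frac{r+a_i}{r_i}-1\Big)d\phi .$$
This solves $\star_3d\varpi_3=\mathsf Hd\mathsf M-\mathsf Md\mathsf H+\frac32(\mathsf Kd\mathsf L-\mathsf Ld\mathsf K)$. The form $\varpi_3$ vanishes on the axis, and $\mathsf M$ vanishes at the origin.

By [28, 2], such a solution is smooth and asymptotically flat, with a corner at the origin and a degenerate $S^1\times S^2$ horizon at each $r_i=0$, provided that $\Lambda^2>4a_i$, $\mathsf K^2+\mathsf H\mathsf L>0$ and $g^{tt}<0$. The second condition is evident. The third, which also gives the time-like span required in (R2), is equivalent to
$$\mathcal I:=\tfrac34\mathsf K^2\mathsf L^2+\mathsf H\mathsf L^3-2\mathsf K^3\mathsf M-3\mathsf{HKLM}-\mathsf H^2\mathsf M^2-|\varpi_3|^2>0 .$$

Let $\bar a=\max a_i$ and $\bar k=\sum k_i$. We have $\mathsf M\le\frac32\bar a\mathsf K$. The triangle inequality gives $|\mathsf{HM}|\le\frac32\mathsf K$ and
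$$|\varpi_3|=\frac32\sum_i\frac{k_i}{r_i}\,\frac{2a_i\sin\theta}{r+a_i+r_i}\le\frac32\mathsf K .$$
Since $\mathsf L\ge1$, it follows that
$$\mathcal I\ge\mathsf K^2\big(\tfrac34\mathsf L^2-3\bar a\mathsf K^2\big)+\mathsf L\big(\mathsf H\mathsf L^2-9\mathsf K^2\big).$$
Take $\Lambda^2>18\bar a$ and $\Lambda>18\bar k$. The first term is then positive. For $r\le2\bar a$ we have $\mathsf K^2/\mathsf L^2\le\Lambda^{-2}<\mathsf H/9$. For $r\ge2\bar a$ we have $\mathsf K^2/\mathsf L^2\le\mathsf K/\Lambda\le2\bar k/(\Lambda r)<\mathsf H/9$. So the second term is positive too, and the solution is regular with $\chi=1$ and $h=m$.

Now choose $0<x_1<\dots<x_{2m}$ and set $y_j=\prod_{l\ne j}(x_j-x_l)^{-1}$. These numbers alternate in sign, and Lagrange interpolation gives
$$\sum_jy_jx_j^l=0,\qquad l=0,\dots,2m-2.\tag{2.24}$$
Build one solution from the pairs $(a,k)=(x_j,|y_j|)$ with $j$ even and another from those with $j$ odd, using the same large $\Lambda$.

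Each of $r\mathsf K$, $\mathsf M$ and $\varpi_3$ is a sum of terms $k_i$ times a fixed power series in $a_i/r$, with coefficients smooth on the sphere. By (2.24), their differences begin at order $r^{1-2m}$. Invariant 1-forms on the 3-sphere have norm $O(R^{-1})$. Therefore
$$g'-g=O(R^{1-4m}),\qquad F'-F=O(R^{-4m}),$$
which corresponds to $\gamma=2m-\frac12=\frac12(\nu+\nu'-3)$.

The Weyl coordinates are a fixed multiple of the cylindrical coordinates of $\mathbb R^3$. The total lengths of the finite rods are thus proportional to $x_{2m}$ and $x_{2m-1}$, and the two solutions are inequivalent. ∎

## 3 Discussion

Theorem 1 shows that extremality does not affect which data characterise a black hole with bubbles. In Weyl coordinates a degenerate horizon is a point near which the distance between two solutions grows at most logarithmically, and such a point is removable. The near-horizon geometries are therefore determined by the data, and need not be classified first.

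Theorem 2 shows that, once $\chi+2h$ is bounded, the rod structure, local charges and fluxes are all encoded in finitely many orders of the asymptotic expansion. For instance, an asymptotically flat black hole with one horizon and $\chi\ge1$ corners cannot agree with a black hole without corners up to $O(R^{-\beta})$ for any $\beta>2\chi+10$. In the flat case, Theorem 2 and the Proposition place the optimal exponent between $\nu+\nu'-3$ and $2(\nu+\nu'+1)$ when $\nu=\nu'\geq3$ is odd. The growth is thus linear, but we have not determined its coefficient.

Both theorems assume two rotational symmetries, and neither addresses existence. In particular, they do not say which rod structures can be balanced or which asymptotic expansions occur. The matrix $C(w)$ may help with this question, since it is a finite product of elementary factors even when extremal horizons are present. We also expect the method to apply to other five-dimensional supergravities whose reduction gives a symmetric sigma model, although Lemmas 1 and 2 would have to be checked in each case.
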